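\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}

\title[Polynomials orthogonal over a rectifiable curve]{An expansion in every degree for polynomials orthogonal over a rectifiable Jordan curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
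Mi\~na-D\'iaz expanded the polynomials of large degree that are orthogonal over an analytic Jordan curve, with a positive analytic weight, in a series of iterated integral transforms. We show that the expansion holds in every degree, over every rectifiable Jordan curve, and for every weight $h$ such that $h$ and $1/h$ are integrable. Among all weights having Szeg\H{o} functions, it holds precisely when the Cauchy projection is closable in $L^2(h)$. The convergence is uniform away from the points where the curve or the weight is not smooth. We also determine when the series converge geometrically, when their ratio tends to zero with the degree, and when it does so exponentially, with the exact exponent. It follows that Szeg\H{o}'s limit for the leading coefficients is approached exponentially fast only for analytic curves and weights.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

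Outside a closed curve, the polynomials orthogonal over it obey the strong asymptotic formula of Szeg\H{o} \cite[Ch.~XVI]{Sz}, which Smirnov, Geronimus, Suetin and others extended to wide classes of curves and weights (see \cite{Su}). Formulas that describe the polynomials on both sides of the curve have required much more regularity.

Let $L$ be a positively oriented rectifiable Jordan curve, with interior $G$ and exterior $\Omega\ni\infty$. Let $h$ be a \emph{weight}, that is, an integrable function on $L$ that is positive almost everywhere. We give $L^2(h)$ the inner product
\[
\langle x,y\rangle:=\frac1{2\pi}\int_Lx(z)\overline{y(z)}h(z)|dz|
\]
and the corresponding norm $\|\cdot\|$. The orthonormal polynomials are $p_n(z)=\gamma_nz^n+\cdots$, with $\gamma_n>0$, and the monic ones are $P_n=p_n/\gamma_n$.

For a positive analytic weight on the unit circle, Mart\'inez-Finkelshtein, McLaughlin and Saff \cite{MMS} wrote $P_n$, for large $n$, as a series of iterated Cauchy transforms. Mi\~na-D\'iaz \cite[Thm.~1.1]{MD} extended this expansion to analytic curves, again for positive analytic weights and large $n$. Both hypotheses are essential to his proof, in which the contours are moved off $L$ to gain a factor that is exponentially small in $n$. Related series for polynomials orthogonal with respect to area \cite{DM,MW} also assume that a conformal map continues analytically across the boundary.

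For the unit circle, prediction theory offers another approach. Inoue and Kasahara \cite{IK} (see also \cite{BIK}) used von Neumann's theorem on alternating projections to obtain series for finite predictors of every order. Their scheme converges when the past and the future of the process intersect trivially \cite{BJH}, and in particular when $1/h$ is integrable.

We take from \cite{IK} the idea of alternating projections. It turns out that the partial sums of the series of \cite{MD} are alternating projections between an interior and an exterior Hardy space, even though no symmetry relates the two sides of $L$. This allows us to remove both the analyticity and the restriction on the degree, and to find the exact range of validity of the expansion (Subsection \ref{sub:exp}). We then give necessary and sufficient conditions on the curve and the weight for three regimes of convergence (Subsection \ref{sub:rate}). All proofs are in Section \ref{sec:proofs}.

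\subsection{Preliminaries}
We use freely the theory of Hardy and Smirnov classes in domains with rectifiable boundary \cite{Du,Po}. Boundary values are nontangential. We write $\T$ for the unit circle, $D(a,r)$ for an open disk, $|\Gamma|$ for the length of $\Gamma\subset L$, and $M$ for constants that may change from line to line. The curve $L$ is a \emph{Carleson curve} if $|L\cap D(a,r)|\le Mr$ for all $a$ and $r$. Every piecewise smooth curve is Carleson, even if it has cusps.

Let $\phi$ map $\Omega$ conformally onto $\{|w|>1\}$, with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. Let $\varphi$ map $G$ conformally onto the unit disk. Their inverses are $\psi$ and $\delta$, respectively. As in \cite{MD}, we set
\[
W(\zeta,z):=\frac{\sqrt{\varphi'(\zeta)}\sqrt{\varphi'(z)}}{\varphi(\zeta)-\varphi(z)}.
\]

\subsubsection*{Szeg\H{o} functions}
We call $h$ \emph{admissible} if $\log h\circ\psi$ and $\log h\circ\delta$ are integrable on $\T$. This holds whenever $h^{-\epsilon}$ is integrable on $L$ for some $\epsilon\in(0,1]$. Indeed,
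\[
\epsilon|\log h|\,|\phi'|\le h^{\epsilon}+h^{-\epsilon}+|\phi'|\log^+|\phi'|,\qquad
\int_L|\phi'|\log^+|\phi'|\,|dz|=\int_\T\log^+\frac1{|\psi'|}\,|dw|<\infty,
\]
and the same is true of $\varphi$.

For admissible $h$, let $E$ and $J$ be analytic in $\Omega$ and $G$, respectively, with $E\circ\psi$ and $J\circ\delta$ outer, $E(\infty)>0$, and
\[
|E|^2=|\phi'|/h,\qquad |J|^2=|\varphi'|/h\qquad\text{a.e. on }L.
\]
The \emph{Szeg\H{o} functions} are $\Delta_e:=E/\sqrt{\phi'}$ and $\Delta_i:=\sqrt{\varphi'}/J$. They are those of \cite{MD} when $L$ and $h$ are analytic, and this normalization spares us any Smirnov condition on $L$. We put
\[
e_n:=\Delta_e\sqrt{\phi'}\,\phi^n,\qquad c_n:=\Delta_e(\infty)[\phi'(\infty)]^{n+1/2},\qquad S_n:=\Delta_ie_n.
\]

\subsubsection*{The Cauchy projection}
Let $\cP$ be the space of polynomials and $\cP_n$ that of polynomials of degree at most $n$. Let $\cR$ be the space of rational functions that vanish at $\infty$ and have all their poles in $G$. By Walsh's theorem, $\cP+\cR$ is uniformly dense in the continuous functions on $L$. The \emph{Cauchy projection} is the operator on $\cP+\cR$ given by $\sC(p+r):=p$. We denote its norm in $L^2(h)$ by $\|\sC\|\le\infty$. It is closable in $L^2(h)$ if and only if the closures of $\cP$ and $\cR$ in that space satisfy
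\begin{equation}\label{U}
\overline{\cP}\cap\overline{\cR}=\{0\}.
\end{equation}

\subsection{The expansions}\label{sub:exp}
Since the contours can no longer leave $L$, each transform comes with a companion function on $L$, which accounts for its jump. For $n\ge0$ let $f_n^{(0)}=F_n^{(0)}:=1$, and for $k\ge0$ define
\begin{align*}
f_n^{(2k+1)}(z)&:=-\frac1{2\pi i}\oint_LF_n^{(2k)}(\zeta)S_n(\zeta)W(\zeta,z)\,d\zeta,&&z\in G,\\
F_n^{(2k+1)}&:=f_n^{(2k+1)}+S_nF_n^{(2k)}&&\text{a.e. on }L,\\
f_n^{(2k+2)}(z)&:=\frac1{2\pi i}\oint_L\frac{F_n^{(2k+1)}(\zeta)\phi'(\zeta)\,d\zeta}{S_n(\zeta)[\phi(\zeta)-\phi(z)]},&&z\in\Omega,\\
F_n^{(2k+2)}&:=f_n^{(2k+2)}+F_n^{(2k+1)}/S_n&&\text{a.e. on }L.
\end{align*}
Finally, set $t_n^{(2k)}:=e_nF_n^{(2k)}$ and $t_n^{(2k+1)}:=F_n^{(2k+1)}/\Delta_i$. We shall see that the integrals converge absolutely and that $t_n^{(j)}\in L^2(h)$.

\begin{theorem}\label{thm1}
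Let $L$ be a rectifiable Jordan curve and $h$ an admissible weight. If \eqref{U} holds, then for every $n\ge0$,
\begin{equation}\label{main}
c_nP_n(z)=\begin{cases}
\displaystyle\Delta_e(z)\sqrt{\phi'(z)}\,[\phi(z)]^n\sum_{k=0}^\infty f_n^{(2k)}(z),&z\in\Omega,\\[3mm]
\displaystyle\sum_{j=0}^\infty(-1)^jt_n^{(j)}(z),&z\in L,\\[3mm]
\displaystyle-\frac1{\Delta_i(z)}\sum_{k=0}^\infty f_n^{(2k+1)}(z),&z\in G.
\end{cases}
\end{equation}
The first and third series converge locally uniformly, and the second converges in $L^2(h)$. Moreover,
\begin{equation}\label{norms}
\frac{c_n^2}{\gamma_n^2}=\sum_{j=0}^\infty\|t_n^{(j)}\|^2,\qquad
\Big\|c_nP_n-\sum_{j=0}^m(-1)^jt_n^{(j)}\Big\|^2=\sum_{j>m}\|t_n^{(j)}\|^2\quad(m\ge0).
\end{equation}
If \eqref{U} fails, the three series still converge, but for infinitely many $n$ none of the three equalities in \eqref{main} holds.
\end{theorem}

One might hope that \eqref{main} holds for every admissible weight. This is false on every curve, but only a mild restriction on the size of $1/h$ is needed.

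\begin{theorem}\label{thm2}
Let $L$ be a rectifiable Jordan curve and $h$ a weight. For $\beta\ge0$ put
\[
N_\beta(h):=\int_L\frac{|dz|}{h\log^\beta(2+1/h)}.
\]
\begin{enumerate}
\item[(a)] If $1/h$ is integrable, then $h$ is admissible and \eqref{U} holds.
\item[(b)] If $L$ is a Carleson curve, the same conclusion follows from $N_2(h)<\infty$.
\item[(c)] For every $L$ and every $\beta>2$, there is a continuous admissible weight with $N_\beta(h)<\infty$ for which \eqref{U} fails.
\end{enumerate}
\end{theorem}

Thus, on every curve, the hypothesis $1/h\in L^1$ cannot be relaxed to $1/h\in L^p$ with $p<1$. On Carleson curves the exact threshold is $\beta=2$. We do not know whether (b) holds for other curves. Its proof is in the spirit of Aleksandrov's theorem on $A$-integrals in the disk \cite{Al}.

The uniform convergence obtained in \cite{MD} needs only local smoothness. Let $\Lambda$ be the set of points of $L$ near which, for some $\alpha>0$, the curve is a $C^{1,\alpha}$ arc and $h$ is positive and of class $C^\alpha$.

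\begin{theorem}\label{thm3}
Let $h$ be admissible and satisfy \eqref{U}, and let $\mathcal N$ be an open set containing $L\setminus\Lambda$. For every $n\ge0$, the three series in \eqref{main} converge, respectively, uniformly on $\Omega\setminus\mathcal N$, in $L^\infty(L\setminus\mathcal N)$, and uniformly on $G\setminus\mathcal N$. In particular, if $\Lambda=L$, the convergence is uniform in the whole plane.
\end{theorem}

\begin{remark}
Suppose that $L$ is analytic and that $h$ is positive and analytic. The transforms of \cite{MD} are taken over two level curves $L_r\subset G$ and $L_{1/r}\subset\Omega$ of $\phi$. By the residue theorem, they equal our $F_n^{(j)}$ on $L$, and they equal our $f_n^{(j)}$ inside $L_r$ ($j$ odd) and outside $L_{1/r}$ ($j$ even). By Theorem \ref{thm4}(a) below, $\|t_n^{(j)}\|$ decays geometrically in $j$. So does $\max_{L_r}|F_n^{(2k)}|$ in $k$, because $F_n^{(2k)}\circ\psi$ belongs to $H^2$ of the unit disk. Hence all the series of \cite[Thm.~1.1]{MD} converge, and that theorem holds without its restriction on $n$. The companion expansion \cite[Thm.~1.2]{MD} is treated in Remark \ref{rem:second}.
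\end{remark}

\subsection{The rate of convergence}\label{sub:rate}
We shall see that the limit
\[
q_n:=\lim_{j\to\infty}\|t_n^{(j)}\|^{2/j}\in[0,1]
\]
exists and that, with $\varepsilon_n:=\|t_n^{(1)}\|$,
\begin{equation}\label{geo}
\|t_n^{(j)}\|^2\le\varepsilon_n^2q_n^{\,j-1},\qquad j\ge1.
\end{equation}
So $q_n$ is the exact geometric ratio of the even terms, and of the odd terms, in the expansion of $P_n$.

Write $\ch(\Gamma)$ for the distance between the endpoints of an arc $\Gamma\subset L$. Let $\rho_*$ be the infimum of the numbers $r\in(0,1)$ such that $\psi$ and
\[
\Xi:=(\Delta_e\circ\psi)\sqrt{\psi'}
\]
continue analytically to $r<|w|<\infty$, with $\psi$ mapping $r<|w|<1$ into $G$. If there is no such $r$, put $\rho_*:=1$.

\begin{theorem}\label{thm4}
Let $L$ be a rectifiable Jordan curve and $h$ an admissible weight satisfying \eqref{U}.
\begin{enumerate}
\item[(a)] We have $\sup_nq_n=1-\|\sC\|^{-2}$. Each of the conditions $\sup_nq_n<1$ and $\limsup_nq_n<1$ is equivalent to
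\begin{equation}\label{A2}
\sup_{a\in L,\ r>0}\ \frac1{r^2}\int_{L\cap D(a,r)}h\,|dz|\int_{L\cap D(a,r)}\frac{|dz|}h<\infty.
\end{equation}
\item[(b)] We have $q_n\to0$ if and only if, uniformly over the arcs $\Gamma\subset L$,
\begin{equation}\label{VMO}
\lim_{|\Gamma|\to0}\ \frac1{\ch(\Gamma)^2}\int_\Gamma h\,|dz|\int_\Gamma\frac{|dz|}h=1.
\end{equation}
\item[(c)] We have $\limsup_nq_n^{1/n}=\limsup_n\varepsilon_n^{2/n}=\rho_*^2$. Moreover, $\rho_*<1$ if and only if $L$ is analytic and $h$ agrees a.e.\ with a positive analytic function.
\end{enumerate}
\end{theorem}

Condition \eqref{A2} says that $L$ is a Carleson curve and that $h$ is a Muckenhoupt $A_2$ weight on it. Condition \eqref{VMO} holds, for instance, for $C^1$ curves with positive continuous weights, and it excludes corners. On the unit circle, the three parts correspond to the theorems of Helson and Szeg\H{o} \cite{HSz}, Helson and Sarason \cite{HSa}, and Nevai and Totik \cite{NT}.

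The next corollary extends the estimates of \cite[Cor.~1.4]{MD} and gives a converse. Let $Q_n:=-f_n^{(1)}/\Delta_i$ be the first term of the interior series.

\begin{corollary}\label{cor}
Let $L$ be a rectifiable Jordan curve and $h$ an admissible weight.
\begin{enumerate}
\item[(a)] If \eqref{A2} holds, then for all $n\ge0$ and $z\in G$,
\begin{gather*}
\varepsilon_n^2\le\frac{c_n^2}{\gamma_n^2}-1=\|c_nP_n-e_n\|^2\le\|\sC\|^2\varepsilon_n^2,\\
|c_nP_n(z)-Q_n(z)|\le\|\sC\|^2\varepsilon_n\sqrt{q_n}\,\Big(\sum_{m\ge n}|Q_m(z)|^2\Big)^{1/2}.
\end{gather*}
\item[(b)] The ratio $\gamma_n/c_n$ tends to $1$ exponentially fast if and only if $L$ is analytic and $h$ agrees a.e.\ with a positive analytic function. In that case $\limsup_n(c_n^2/\gamma_n^2-1)^{1/n}=\rho_*^2$.
\end{enumerate}
\end{corollary}

\begin{remark}
The estimates of \cite{MD} involve the least $\rho$ such that $\psi$ is univalent and $\Delta_e\circ\psi$ is analytic in $|w|>\rho$. Clearly $\rho_*\le\rho$, and the inequality can be strict. For the ellipse given by $\psi(w)=w+c/w$, $0<c<1$, and the weight $h=1/|\phi'|$, one has $\Xi\equiv1$, $\rho=\sqrt c$ and $\rho_*=c$.
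\end{remark}

\section{Proofs}\label{sec:proofs}

We begin with some facts that hold for every admissible weight. The maps $x\mapsto(x/E)\circ\psi$ and $x\mapsto(x/J)\circ\delta$ are unitary from $L^2(h)$ onto $L^2(\T,|dw|/2\pi)$. Hence $\{e_k\}_{k\in\mathbb Z}$ and $\{J\varphi^k\}_{k\in\mathbb Z}$ are orthonormal bases. Put
\[
\cI:=\overline{\operatorname{span}}\{J\varphi^k:k\ge0\},\qquad
\cE_n:=\overline{\operatorname{span}}\{e_k:k<n\}.
\]
Elements of $\cI$ extend analytically to $G$. If $x\in\cE_n$, then $x/e_n$ extends analytically to $\Omega$ and vanishes at $\infty$. In both cases, norm convergence implies locally uniform convergence of the extensions.

Since $h$ is integrable, $1/(J\circ\delta)$ and $1/(E\circ\psi)$ are outer functions in $H^2$ of the disk and of its exterior, respectively. By Walsh's theorem, $\cP$ is uniformly dense among the functions analytic in $G$ and continuous on $\overline G$. The same holds for $\cR$ among the analogous functions in $\Omega$ that vanish at $\infty$. Beurling's theorem therefore gives
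\[
\cI=\overline{\cP},\qquad\cE_0=\overline{\cR}.
\]
If $p\in\cP_n$, then $(p/e_n)\circ\psi$ lies in the exterior $H^2$, and its value at $\infty$ is the coefficient of $z^n$ in $p$ divided by $c_n$. Consequently,
\begin{equation}\label{tri}
c_nP_n-e_n\in\cE_n,\qquad\cE_n=\cE_0+\cP_{n-1},\qquad\cE_0\cap\cP=\{0\}.
\end{equation}

Let $\sA$ and $\sB_n$ be the orthogonal projections onto $\cI^\perp$ and $\cE_n^\perp$. Cauchy's formula for the Riesz projection on $\T$ gives, for $x\in L^2(h)$,
\begin{align}
(I-\sA)x(z)&=\frac1{2\pi i}\oint_L\frac{J(z)}{J(\zeta)}\frac{\varphi'(\zeta)x(\zeta)\,d\zeta}{\varphi(\zeta)-\varphi(z)},&&z\in G,\label{projA}\\
(I-\sB_n)x(z)&=-\frac1{2\pi i}\oint_L\frac{e_n(z)}{e_n(\zeta)}\frac{\phi'(\zeta)x(\zeta)\,d\zeta}{\phi(\zeta)-\phi(z)},&&z\in\Omega.\label{projB}
\end{align}
The kernel in \eqref{projA} equals $\Delta_i(\zeta)W(\zeta,z)/\Delta_i(z)$. Comparing with the definitions, we find by induction that all the transforms are well defined, that $t_n^{(0)}=e_n$, and that
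\begin{equation}\label{rec}
\begin{aligned}
-f_n^{(2k+1)}/\Delta_i&=(I-\sA)t_n^{(2k)},&\qquad t_n^{(2k+1)}&=\sA t_n^{(2k)},\\
-e_nf_n^{(2k+2)}&=(I-\sB_n)t_n^{(2k+1)},&t_n^{(2k+2)}&=\sB_nt_n^{(2k+1)}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $n$ and put $s_m:=\sum_{j\le m}(-1)^jt_n^{(j)}$. Grouping consecutive terms and using \eqref{rec}, we obtain
\begin{equation}\label{partial}
s_{2k}=e_n\sum_{l=0}^kf_n^{(2l)}\in e_n+\cE_n,\qquad
s_{2k+1}=-\frac1{\Delta_i}\sum_{l=0}^kf_n^{(2l+1)}\in\cI.
\end{equation}
The closed affine space $(e_n+\cE_n)\cap\cI$ contains $c_nP_n$ by \eqref{tri}. Let $H_n$ be its element of least norm, so that $H_n\perp\cE_n\cap\cI$, and put $d_m:=s_m-H_n$.

We have $d_{2k}\in\cE_n$ and $d_{2k+1}\in\cI$. On the other hand, $d_m-d_{m-1}=(-1)^mt_n^{(m)}$ lies in $\cI^\perp$ for odd $m$ and in $\cE_n^\perp$ for even $m$. Hence
\begin{equation}\label{alt}
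d_{2k+1}=(I-\sA)d_{2k},\qquad d_{2k+2}=(I-\sB_n)d_{2k+1},\qquad
\|d_{m-1}\|^2=\|d_m\|^2+\|t_n^{(m)}\|^2.
\end{equation}
Von Neumann's theorem \cite{vN} states that the alternating orthogonal projections of a vector onto two closed subspaces converge in norm to its projection onto their intersection. Since $d_0=e_n-H_n$ is orthogonal to $\cE_n\cap\cI$, it follows that $d_m\to0$.

By \eqref{partial}, the three expressions in \eqref{main} thus converge, in the stated senses, to $H_n$ and to its extensions to $\Omega$ and $G$. By \eqref{alt}, $\|d_m\|^2=\sum_{j>m}\|t_n^{(j)}\|^2$. Also $\|H_n\|^2=1+\|d_0\|^2$, because $e_n\perp\cE_n$.

Suppose that \eqref{U} holds, that is, $\cE_0\cap\cI=\{0\}$. Then $\cE_n\cap\cI=\cP_{n-1}$ by \eqref{tri}. So $H_n\in c_nP_n+\cP_{n-1}$ and $H_n\perp\cP_{n-1}$, whence $H_n=c_nP_n$. This proves \eqref{main} and \eqref{norms}.

Conversely, any one of the equalities in \eqref{main} implies $H_n=c_nP_n$. If this happens for all large $n$, then every $f\in\cE_0\cap\cI$ is orthogonal to all but finitely many $p_n$. These form an orthonormal basis of $\cI$, so $f$ is a polynomial, and $f=0$ by \eqref{tri}.
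\end{proof}

\begin{remark}\label{rem:second}
The second expansion of \cite{MD} is obtained by multiplying the kernel of the even transforms by $\phi(z)/\phi(\zeta)$, which replaces $\sB_n$ with $\sB_{n+1}$ in \eqref{rec}. The partial sums are then the alternating projections of $e_n$ onto $\cI$ and $\cE_{n+1}$. Under \eqref{U}, they converge to the projection of $e_n$ onto $\cP_n$, which is $\langle e_n,p_n\rangle p_n=\gamma_n^2P_n/c_n$. So this expansion also holds for every $n$, under the hypotheses of Theorem \ref{thm1}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
In (a) and (b) the function $h^{-1/2}$ is integrable, so $h$ is admissible.

(a) If $1/h$ is integrable, then $L^2(h)$ embeds continuously in $L^1(|dz|)$. Let $f\in\overline\cP\cap\overline\cR$. Approximating $f$ from $\cP$ gives $\oint_Lfp\,dz=0$ for $p\in\cP$. Approximating it from $\cR$ gives $\oint_Lfr\,dz=0$ for $r\in\cR$, since a product of two elements of $\cR$ is $O(z^{-2})$ at $\infty$. As $\cP+\cR$ is dense in the continuous functions, $f=0$.

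(b) Suppose that $0\ne f\in\cI\cap\cE_0$. Then $f$ extends to $G$ and to $\Omega$, with $f\circ\delta$ and $f\circ\psi$ in the Smirnov class. After multiplying by a power of $z$, we may assume that $f(z)=c/z+O(z^{-2})$ at $\infty$, with $c\ne0$.

At the points of $L$ where $|f|>h^{-1/2}$, we have $2+1/h\le(2+|f|)^2$, and so
\[
\frac{|f|}{\log(2+|f|)}\le\frac{2|f|}{\log(2+1/h)}\le|f|^2h+\frac1{h\log^2(2+1/h)}.
\]
Since $h^{-1/2}$ is integrable, it follows that
\begin{equation}\label{LlogL}
\int_L\frac{|f|\,|dz|}{\log(2+|f|)}<\infty.
\end{equation}

We claim that, for all $z\notin L$ with $d:=\dist(z,L)$ small enough,
\begin{equation}\label{max}
|f(z)|^{1/2}\le M\sup_{r>0}\frac1r\int_{L\cap D(z,r)}|f|^{1/2}|d\zeta|.
\end{equation}
Choose a subarc of $L$ of diameter $d$ through a point nearest to $z$. Let $g$ map its complement conformally onto the unit disk, with $g(\infty)=0$. The maximum principle gives $|g(\zeta)|\le\min\{1,2d/|\zeta-z|\}$. The subarc has capacity at least $d/4$, so Koebe's theorem gives $|g(z)|\ge1/M$.

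Let $z\in G$, and let $\delta_z$ map the disk conformally onto $G$ with $\delta_z(0)=z$. Then $|\delta_z'(0)|\ge d$. The function $[(fg^4)\circ\delta_z](\delta_z')^2$ is of Smirnov class, and its boundary values are in $L^{1/2}$ by \eqref{LlogL}. It therefore lies in $H^{1/2}$, and
\[
d\,|f(z)|^{1/2}|g(z)|^2\le\frac1{2\pi}\int_L|f|^{1/2}|g|^2|d\zeta|.
\]
For $z\in\Omega$, the same inequality holds up to a constant factor. To see this, apply an inversion about a fixed point of $G$, which distorts lengths near $L$ by bounded factors. Summing over dyadic annuli about $z$ now gives \eqref{max}.

Let $\lambda$ be large, and let $\nu$ be the restriction of $|f|^{1/2}|d\zeta|$ to $\{\zeta\in L:|f|>\lambda\}$. By Vitali's lemma, the set of $z$ with $\sup_r\nu(D(z,r))/r>\lambda^{1/2}$ is covered by disks $D_j=D(z_j,r_j)$, each meeting $L$, with
\[
\sum_jr_j\le5\lambda^{-1/2}\nu(L).
\]
By \eqref{max} and the Carleson condition, $|f|\le M_1\lambda$ off $L\cup\bigcup_jD_j$, where $M_1$ does not depend on $\lambda$.

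For $s<1$, let $\Gamma_s^i$ and $\Gamma_s^e$ be the images of $|w|=s$ under $\delta$ and of $|w|=1/s$ under $\psi$. The points on or inside $\Gamma^i_s$, or on or outside $\Gamma^e_s$, at which $|f|\ge2M_1\lambda$ form a compact set. Cover it by a finite union $U_s$ of the $D_j$. Cauchy's theorem, applied in these two regions with $U_s$ removed, gives
\begin{equation}\label{cauchy}
\Big|2\pi ic-\int_{\Gamma_s^e\setminus U_s}f\,dz+\int_{\Gamma_s^i\setminus U_s}f\,dz\Big|\le M\lambda\sum_jr_j.
\end{equation}

Put $L':=L\setminus\bigcup_jD(z_j,11r_j)$, so that $|L\setminus L'|\le M\sum_jr_j$. For almost every $\zeta=\delta(w)\in L$, the derivative $\delta'$ has a finite nonzero radial limit at $w$. By Koebe's theorem, the point $z=\delta(sw)$ then satisfies $|z-\zeta|\le5\dist(z,L)$ for $s$ near $1$. If $\zeta\in L'$, this forces $z\notin\bigcup_jD_j$, because $\dist(z,L)<2r_j$ on $D_j$. The same holds on the exterior side.

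The radial maximal functions of $\delta'$ and $\psi'$ are integrable, and $|f|\le2M_1\lambda$ on both contours in \eqref{cauchy}. By dominated convergence, as $s\to1$, each of the two integrals differs from $\int_{L'}f\,dz$ by at most $2M_1\lambda|L\setminus L'|+o(1)$. We conclude that, for all large $\lambda$,
\[
|c|\le M\lambda\sum_jr_j\le M\lambda^{1/2}\int_{\{|f|>\lambda\}}|f|^{1/2}|dz|.
\]
Divide by $\lambda\log\lambda$ and integrate in $\lambda$ up to $\infty$. The left side diverges, while the right side converges by Fubini's theorem and \eqref{LlogL}. This contradiction proves (b).

(c) Length has finite upper density at almost every point of $L$. So we can fix $a\in L$ with $|L\cap D(a,r)|\le Mr$ for all $r$. Put
\[
\ell(z):=\log\frac{3\operatorname{diam}L}{|z-a|},\qquad h(z):=|z-a|\,\ell(z)^{-\beta/2}.
\]
Summing over dyadic annuli about $a$ shows that $h^{-1/2}$ and $|z-a|^{-1}\ell^{-\beta/2}$ are integrable. Hence $h$ is admissible, $N_\beta(h)<\infty$, and $f(z):=1/(z-a)$ belongs to $L^2(h)$.

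The functions $f\circ\delta$ and $f\circ\psi$ are univalent and therefore of Smirnov class. Thus $(f/J)\circ\delta$ and $(f/E)\circ\psi$ are of Smirnov class with boundary values in $L^2$, so they belong to $H^2$. Since $f(\infty)=0$, we get $f\in\cI\cap\cE_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{alt}, $d_{m+1}=\sD d_m$ for all $m$, where $\sD:=I-\sA-\sB_n$. Fix a closed arc in $\Lambda$; all arcs below lie in its interior. By the local forms of the Kellogg--Warschawski theorem and of Privalov's theorem on conjugate functions, $\phi'$, $\varphi'$, $E$ and $J$ extend to this arc as nonvanishing functions of class $C^\alpha$, for some $\alpha\in(0,1)$.

Take boundary values in \eqref{projA} and \eqref{projB}. The jump terms cancel, and for almost every $z$ in the arc,
\[
\sD x(z)=\frac1{2\pi i}\oint_L\left[\frac{J(z)}{J(\zeta)}\frac{\varphi'(\zeta)}{\varphi(\zeta)-\varphi(z)}-\frac{e_n(z)}{e_n(\zeta)}\frac{\phi'(\zeta)}{\phi(\zeta)-\phi(z)}\right]x(\zeta)\,d\zeta.
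\]
Here the two principal values may be combined at Lebesgue points of $x$, since both excise arcs that are asymptotically symmetric about $z$.

Let $\Gamma$ be a closed arc in the interior of another arc $\Gamma'$, and let $z\in\Gamma$. For $\zeta\in\Gamma'$, each term in brackets is $(\zeta-z)^{-1}+O(|\zeta-z|^{\alpha-1})$. For $\zeta\notin\Gamma'$, the bracket is at most $Mh(\zeta)(|J(\zeta)|+|E(\zeta)|)$ in modulus. The inequalities of Young and Cauchy--Schwarz give
\[
\|\sD x\|_{L^q(\Gamma)}\le M\big(\|x\|_{L^p(\Gamma')}+\|x\|\big),\qquad2\le p\le q\le\infty,\quad\frac1p-\frac1q<\alpha.
\]
Apply this $N$ times on nested arcs, where $N\alpha>1/2$. We obtain $\|d_{m+N}\|_{L^\infty(\Gamma)}\le M\|d_m\|\to0$, which is the assertion on $L$.

The $H^2$ functions $(d_{2k+1}/J)\circ\delta$ and $(d_{2k}/e_n)\circ\psi$ thus tend to zero in $L^2(\T)$, and uniformly on compact subsets of $\varphi(\Lambda)$ and $\phi(\Lambda)$, respectively. Their Poisson representations show that they tend to zero uniformly on the images of $G\setminus\mathcal N$ and $\Omega\setminus\mathcal N$. Since $J$ and $\Delta_i$ are bounded on $G\setminus\mathcal N$, the theorem follows from \eqref{partial}.
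\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $T_n:=\sB_n\sA\sB_n$, so that $0\le T_n\le I$, and let $\mu_n$ be the spectral measure of $T_n$ at the unit vector $e_n$. By \eqref{rec},
\[
\|t_n^{(j)}\|^2=\langle T_n^je_n,e_n\rangle=\int_0^1\lambda^j\,d\mu_n(\lambda).
\]
Hence $q_n$ exists and is the largest point of the support of $\mu_n$, and \eqref{geo} follows.

We claim that
\begin{equation}\label{supq}
\sup_{m\ge n}q_m=\|T_n\|=\|\sA\sB_n\|^2.
\end{equation}
Call the supremum $q$. Clearly $q_m\le\|T_m\|\le\|T_n\|$ for $m\ge n$. Let $\mathcal V$ be the spectral subspace of $T_n$ for the interval $(q,1]$. We show by induction on $m\ge n$ that $\mathcal V\subset\cE_m^\perp$ and that $T_m=T_n$ on $\mathcal V$. This is clear for $m=n$. If it holds for $m$, then $\mathcal V$ lies in the spectral subspace of $T_m$ for $(q,1]$, which is orthogonal to $e_m$ because $q_m\le q$. So $\mathcal V\subset\cE_{m+1}^\perp$, and $T_{m+1}=\sB_{m+1}T_m\sB_{m+1}$ agrees with $T_m$ on $\mathcal V$. Therefore $\mathcal V\subset\bigcap_m\cE_m^\perp=\{0\}$, which proves \eqref{supq}.

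\medskip
(a) Let $V:\cI\to\cE_0^\perp$ be the restriction of $\sB_0$. It is injective by \eqref{U}. Its adjoint is the restriction of $I-\sA$, which is injective because $\cP+\cR$ is dense. Also $VV^*=I-T_0$ on $\cE_0^\perp$. For $p\in\cP$ we have $\inf_{r\in\cR}\|p+r\|=\|Vp\|$. By the polar decomposition of $V$,
\[
\|\sC\|^{-2}=\inf_{\|y\|=1}\|Vy\|^2=\inf_{\|x\|=1}\|V^*x\|^2=1-\|T_0\|.
\]
With \eqref{supq}, this gives the formula for $\sup_nq_n$.

If $\limsup_nq_n<1$, then $\|T_n\|<1$ for some $n$. The difference $T_0-T_n$ has finite rank, and $1$ is not an eigenvalue of $T_0$ since $V^*$ is injective. Hence $\|T_0\|<1$.

Let $\sS$ be the Cauchy singular integral on $L$. By David's theorem \cite{Da} in its weighted form \cite[Thm.~4.15]{BK}, $\sS$ is bounded on $L^2(h)$ if and only if \eqref{A2} holds. Since $\sC=(I+\sS)/2$ on $\cP+\cR$, condition \eqref{A2} implies that $\sC$ is bounded.

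Conversely, let $\sC$ be bounded. For $a\in G$, the functional
\[
x\mapsto\sC x(a)=\frac1{2\pi i}\oint_L\frac{x(\zeta)\,d\zeta}{\zeta-a}
\]
is bounded in the norm of $L^2(h)$ on $\cP+\cR$, and hence on the continuous functions. This forces $1/h$ to be integrable, so the formula persists for all $x\in L^2(h)$. Taking boundary values by Privalov's lemma gives $\sC=(I+\sS)/2$ on $L^2(h)$. Thus $\sS$ is bounded and \eqref{A2} holds.

\medskip
(b) Since $\ch(\Gamma)^2\le|\Gamma|^2\le\int_\Gamma h\int_\Gamma h^{-1}$, condition \eqref{VMO} is equivalent to the pair of conditions
\begin{equation}\label{two}
\frac{\ch(\Gamma)}{|\Gamma|}\to1,\qquad\frac1{|\Gamma|^2}\int_\Gamma h\,|dz|\int_\Gamma\frac{|dz|}h\to1\qquad(|\Gamma|\to0).
\end{equation}
These imply that $L$ is a chord-arc curve and that \eqref{A2} holds. By (a), we may therefore assume in both directions that $\sC$ is a bounded projection, with range $\cI$ and kernel $\cE_0$.

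The operators $\sB_n$ tend strongly to zero, and $\sB_0-\sB_n$ has finite rank. So, by \eqref{supq}, $q_n\to0$ if and only if $\sA\sB_0$ is compact. From $\sA\sC=0$, $\sB_0\sC=\sB_0$, $\sC\sB_0=\sC$ and $(I-\sC)\sA=I-\sC$, we obtain
\[
\sA\sB_0=\sA(\sC^*-\sC)\sB_0,\qquad\sC-\sC^*=Y^*-Y,\quad\text{where }Y:=(I-\sC)\sA\sB_0\sC^*.
\]
Thus $q_n\to0$ if and only if the weighted Kerzman--Stein operator $\sC-\sC^*$ (cf.\ \cite{KS}) is compact. Put $b:=\sqrt h$ and let $\tau$ be the unit tangent of $L$. This operator is unitarily equivalent to $\sK:=b(\sC-\sC^*)b^{-1}$ on $L^2(|dz|)$, whose kernel off the diagonal is
\begin{equation}\label{kernel}
\frac1{2\pi i}\left[\frac{b(z)}{b(\zeta)}\frac{\tau(\zeta)}{\zeta-z}-\frac{b(\zeta)}{b(z)}\frac{\overline{\tau(z)}}{\overline\zeta-\overline z}\right].
\end{equation}

Suppose that $\sK$ is compact, and fix $R\ge6$. Given a short arc $\Gamma$ of length $\ell$ and a point $z_0\in\Gamma$, choose $\zeta_0\in L$ such that $\xi:=\zeta_0-z_0$ has modulus $R\ell$. Let $\Gamma'$ be an arc of length $\ell$ through $\zeta_0$. Then $|\xi/(\zeta-z)-1|\le3/R$ for $z\in\Gamma$ and $\zeta\in\Gamma'$.

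Consider $u_1=b$ and $u_2=\overline\tau/b$ in $L^2(\Gamma)$, and $v_1=\tau/b$ and $v_2=b$ in $L^2(\Gamma')$. Let $n_i$ be the product of the norms of $u_i$ and $v_i$. By Cauchy--Schwarz, $n_1n_2\ge\ell^2$. In view of \eqref{kernel}, the operator from $L^2(\Gamma')$ to $L^2(\Gamma)$ with kernel
\[
u_1(z)v_1(\zeta)-(\xi/\overline\xi)\,u_2(z)v_2(\zeta)
\]
has norm at most
\[
2\pi R\ell\,\|1_\Gamma\sK\|+\frac3R(n_1+n_2)\le\eta\max\{n_1,n_2\},\qquad\eta:=2\pi R\|1_\Gamma\sK\|+\frac6R.
\]

Let $\theta$ be the angle between the complex lines spanned by $u_1$ and $u_2$. Compose the operator with the projection onto $u_2^\perp$, and then instead with the projection onto $u_1^\perp$. The resulting operators have norms $n_1\sin\theta$ and $n_2\sin\theta$. Hence $\sin\theta\le\eta$. Since $\int_\Gamma u_1\overline{u_2}\,|dz|=\int_\Gamma dz$, this means that
\[
1-\eta^2\le\cos^2\theta=\frac{\ch(\Gamma)^2}{\int_\Gamma h\,|dz|\int_\Gamma h^{-1}|dz|}\le1.
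\]
By compactness, $\|1_\Gamma\sK\|\to0$ uniformly as $|\Gamma|\to0$. As $R$ is arbitrary, \eqref{VMO} follows.

Conversely, assume \eqref{two}. The mean square oscillation of $\tau$ on $\Gamma$ is $1-\ch(\Gamma)^2/|\Gamma|^2$, so $\tau\in\mathrm{VMO}$. The second quantity in \eqref{two} is the mean of $\cosh(\log h(z)-\log h(\zeta))$ over $\Gamma\times\Gamma$, so $u:=\log b\in\mathrm{VMO}$ as well (cf.\ \cite{Sa}).

For $b\equiv1$, the kernel \eqref{kernel} equals
\[
\frac1\pi\operatorname{Im}\frac{\tau(\zeta)}{\zeta-z}+\frac1{2\pi i}\frac{\overline{\tau(\zeta)}-\overline{\tau(z)}}{\overline\zeta-\overline z}.
\]
Hofmann, Mitrea and Taylor \cite[Ch.~4]{HMT} proved the following: on the boundary of a bounded chord-arc domain with unit normal in VMO, the double layer potential and the commutators of the Riesz transforms with the normal are compact on $L^2(|dz|)$. Hence $\sK$ is compact when $b\equiv1$. For general $b$, the operator $\sK$ is the difference of $b\sC b^{-1}$ and its adjoint in $L^2(|dz|)$. It is therefore enough to prove that $b\sC b^{-1}-\sC$ is compact there.

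We use the conjugation device of Coifman, Rochberg and Weiss \cite{CRW}. Choose real Lipschitz functions $u_j$ with $\epsilon_j:=\|u_j-u\|_{\mathrm{BMO}}\to0$ \cite{Sa}, and put
\[
\Phi_j(\lambda):=e^{u+\lambda(u_j-u)}\,\sC\,e^{-u-\lambda(u_j-u)}.
\]
By the John--Nirenberg inequality, $e^{4u}$ is an $A_2$ weight, and the weights $e^{4\operatorname{Re}\lambda\,(u_j-u)}$ have uniformly bounded $A_2$ constants for $|\lambda|\epsilon_j\le\eta_0$, where $\eta_0>0$ is small and fixed. By Cauchy--Schwarz, the same is then true of $e^{2u+2\operatorname{Re}\lambda\,(u_j-u)}$.

On a chord-arc curve $\sS$ is a Calder\'on--Zygmund operator, so its weighted norm is bounded in terms of the $A_2$ constant. The analytic functions $\Phi_j$ are thus uniformly bounded in operator norm on the disks $|\lambda|\epsilon_j\le\eta_0$. Schwarz's lemma gives $\|\Phi_j(1)-\Phi_j(0)\|\to0$. Now $\Phi_j(0)=b\sC b^{-1}$, while $\Phi_j(1)-\sC$ has a bounded kernel and so is compact. This proves (b).

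\medskip
(c) From \eqref{supq} and $\varepsilon_m=\|\sA e_m\|$ we have
\begin{equation}\label{epsq}
\varepsilon_n^2\le q_n\le\min\Big\{1,\sum_{m\ge n}\varepsilon_m^2\Big\}.
\end{equation}
So the two upper limits in (c) are equal.

If $L$ is analytic and $h$ is positive and analytic, then clearly $\rho_*<1$. For the converse, suppose that $\psi$ continues across $\T$ and maps an inner annulus into $G$. Points of $\Omega$ then have at most one preimage near $\T$, so $\psi'\ne0$ on $\T$ and $L$ is analytic. If $\Xi$ also continues across $\T$, then it has no zeros there, because $h\circ\psi=|\psi'|/|\Xi|^2$ is integrable. So $h$ is positive and analytic.

Define on $\T$ the functions $\chi:=\varphi\circ\psi$ and $\Theta:=\Xi\cdot(\varphi'/J)\circ\psi$. Since $|\Theta|^2=|\varphi'\circ\psi|\,|\psi'|$, the function $\Theta$ has norm $1$ in $L^2(\T,|dw|/2\pi)$. Expanding $\sA e_n$ in the basis $\{J\varphi^{-m-1}\}_{m\ge0}$ of $\cI^\perp$ and substituting $z=\psi(w)$, we find
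\begin{equation}\label{eps}
\varepsilon_n^2=\sum_{m=0}^\infty\left|\frac1{2\pi i}\oint_\T w^n\Theta(w)\chi(w)^m\,dw\right|^2.
\end{equation}
If $\rho_*<r<1$, then $\Theta$ and $\chi$ are analytic on $r\le|w|\le1$, and $\max_{|w|=r}|\chi|<1$. Moving the contour to $|w|=r$ gives $\varepsilon_n=O(r^n)$.

Conversely, suppose that $\varepsilon_n\le Mr^n$ for some $r\in(0,1)$. We show that $\rho_*\le r$. By \eqref{epsq} and (a), $1/h$ is integrable. By \eqref{eps}, the Fourier coefficient of $\Theta\chi^m$ of index $-n-1$ is at most $Mr^n$, uniformly in $m$. Also, $\Theta\chi^m$ has norm $1$. Its Fourier series therefore defines an analytic function $\Theta_m$ in the annulus $r<|w|<1$, of class $H^2$ near $\T$ and with boundary values $\Theta\chi^m$. At each point of the annulus, $\sup_m|\Theta_m(w)|<\infty$.

By Privalov's uniqueness theorem, $\Theta_m=\Theta_0(\Theta_1/\Theta_0)^m$. Letting $m\to\infty$ shows that $|\Theta_1/\Theta_0|\le1$. This quotient is thus a bounded analytic extension of $\chi$ to the annulus. It is not constant, so its modulus there is less than $1$. Composing it with $\delta$ gives an analytic map of the annulus into $G$ with boundary values $\psi$. By Morera's theorem, this map is an analytic continuation of $\psi$. As noted above, $L$ is then analytic, and $\chi$ is conformal near $\T$.

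Since $1/h$ is integrable and $L$ is analytic, the outer functions $E\circ\psi$ and $J\circ\delta$ belong to $H^2$. So $\Xi=(E\circ\psi)\psi'$ is of class $H^2$ outside $\T$. Inside, $\Theta_0\cdot(J/\varphi')\circ\psi$ is analytic in $r<|w|<1$, is of class $H^1$ near $\T$, and has boundary values $\Xi$. By Morera's theorem again, $\Xi$ continues to $|w|>r$. Hence $\rho_*\le r$, and $\limsup_n\varepsilon_n^{1/n}=\rho_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{tri}, $\|c_nP_n-e_n\|^2=c_n^2/\gamma_n^2-1$ for every admissible weight.

(a) Under \eqref{A2}, $1/h$ is integrable, so \eqref{U} holds. By Theorem \ref{thm4}(a), $(1-q_n)^{-1}\le\|\sC\|^2$. The first assertion now follows from \eqref{norms} and \eqref{geo}.

For the second, let $x:=\sum_{k\ge1}t_n^{(2k)}\in\cE_n^\perp$. By \eqref{geo}, $\|x\|\le\varepsilon_n\sqrt{q_n}/(1-q_n)$. By \eqref{main} and \eqref{rec}, $c_nP_n-Q_n=(I-\sA)x$ and $Q_m=(I-\sA)e_m$. Hence
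\[
c_nP_n(z)-Q_n(z)=\sum_{m\ge n}\langle x,e_m\rangle Q_m(z),
\]
and the Cauchy--Schwarz inequality gives the bound.

(b) If $L$ and $h$ are analytic and $h>0$, then part (a) and Theorem \ref{thm4}(c) give the stated upper limit, which is less than $1$.

Conversely, suppose that $\gamma_n/c_n\to1$ exponentially fast. Consider the operator that fixes $e_k$ for $k<0$ and sends $e_n$ to $c_nP_n$ for $n\ge0$. It differs from the identity by a Hilbert--Schmidt operator, and its range contains the dense space $\cP+\cE_0$. It is therefore invertible. It maps $\cE_0$ onto itself and $\cE_0^\perp$ onto $\cI$, so \eqref{U} holds. Finally, $\varepsilon_n=\dist(e_n,\cI)\le\|c_nP_n-e_n\|$ is exponentially small, and Theorem \ref{thm4}(c) shows that $L$ is analytic and that $h$ is positive and analytic.
\end{proof}

\end{document}
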